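\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{A Quasi-Polynomial Threshold for the Uniqueness of Solutions of Ternary Purely Exponential Diophantine Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b,c>1$ be pairwise coprime integers, and let $m$ be the smaller of $c$ and $\max\{a,b\}$. We prove that $a^x+b^y=c^z$ has at most one solution in positive integers if $\max\{a,b,c\}\ge\exp((\log 3m)^A)$, where $A$ is an effectively computable absolute constant. Consequently, the conjecture of Scott and Styer can be decided for any given $c$ in time polynomial in $\log c$, and it is true for infinitely many primes $c$.
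\end{abstract}

\section{Introduction}

Write $\mathbb N$ for the set of positive integers. Throughout, $a,b,c$ are pairwise coprime integers greater than $1$, and $N(a,b,c)$ is the number of solutions of
\begin{equation}\label{1.1}
a^x+b^y=c^z,\qquad x,y,z\in\mathbb N.
\end{equation}

R. Scott and R. Styer \cite{ss} showed that $N(a,b,c)\le2$ for odd $c$. Y.-Z. Hu and M.-H. Le \cite{hl3} obtained the same bound whenever $\max\{a,b,c\}\ge10^{62}$, and T. Miyazaki and I. Pink \cite{mp1} extended it to all triples except $(3,5,2)$ and $(5,3,2)$. The main remaining question is when two solutions occur. For bases that are not perfect powers, Scott and Styer conjectured that, up to the order of $a$ and $b$, this happens only for $(2,2^k-1,2^k+1)$ and for twelve listed triples.

Le and Miyazaki \cite{lm}, building on \cite{mp2,mp3}, proved that for each $c$ only finitely many pairs $(a,b)$ have $N(a,b,c)\ge2$. Their proof uses Ridout's theorem and the Subspace Theorem, and gives no bound for these pairs. Effective versions have been given when the $2$-part or the $3$-part of $c$ exceeds $\sqrt c$, and when $c$ is a prime of the form $2^r+1$ or $3\cdot2^r+1$. Among primes $c$, the conjecture has been verified for $2,3,5,7,13,17,97,257$ and $65537$. See \cite{mp2,mp3} and the recent paper of Miyazaki, Scott and Styer \cite{mss}. Here we prove an effective result for all $c$, with a quasi-polynomial bound.

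\begin{theo}\label{main}
There is an effectively computable absolute constant $A$ with the following property. Let $m=\min\{c,\max\{a,b\}\}$. If
$$\max\{a,b,c\}\ge\exp\big((\log 3m)^A\big),$$
then $N(a,b,c)\le1$.
\end{theo}

\begin{coro}\label{alg}
Given $c$, all pairs $(a,b)$ with $N(a,b,c)\ge2$ can be listed in time polynomial in $\log c$. Given $a$ and $b$, all $c$ with $N(a,b,c)\ge2$ can be listed in time polynomial in $\log ab$.
\end{coro}

\begin{coro}\label{prime}
There is an absolute constant $B$ such that $N(a,b,c)\le1$ whenever the order of $a$ modulo $c$ is at least $(\log3c)^B$. Moreover, there are infinitely many primes $c$ such that $N(a,b,c)\le1$ for all $a$ and $b$.
\end{coro}

The triples $(2,2^k-1,2^k+1)$ show that $A$ cannot be less than $1$. Theorem \ref{main} also makes effective the finiteness theorem \cite[Theorem 1]{mp3} on Pillai's equation $a^x-b^y=c$ for $c>1$. It does not settle the conjecture of Scott and Styer, which stays open when each of $\log c$ and $\log\max\{a,b\}$ is bounded by a fixed power of the other.

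The gap rule of \cite{hl3} needs three solutions. Our main step is a gap rule for two (Lemma \ref{gap}), obtained from an auxiliary polynomial in the manner of the Thue--Siegel principle \cite{bom}. It places $(a,b)$ on a curve of small degree and height. The component through $(a,b)$ also passes through the origin, so that the method of Skolem and Walsh \cite{wal} applies. To keep all losses polynomial in $\log m$, we need a bound for a special linear form in three logarithms that does not depend on the height of the third number (Lemma \ref{three}).

\section{Preliminaries}

We write $h$ for the absolute logarithmic height. The letter $C$ and the constants implied by $O$ and $\ll$ are absolute and effectively computable. The value of $C$ may change from one occurrence to the next. The first three lemmas are special cases of the results cited.

\begin{lemma}[{\cite[Theorem 9.1]{wa}}]\label{baker}
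Let $n\le3$, and let $\alpha_1,\dots,\alpha_n$ be multiplicatively independent positive real numbers in a number field of degree $d$. Let $b_1,\dots,b_n$ be integers, not all zero. Suppose that $E\ge e$, $A_i\ge\max\{h(\alpha_i),E|\log\alpha_i|,\log E\}$ and $B\ge\max\{e,|b_i|,A_i\}$ for all $i$. Then
$$\log\Big|\sum b_i\log\alpha_i\Big|\ge-(2d)^C\,\frac{A_1\cdots A_n\log(BE)}{(\log E)^n}.$$
\end{lemma}

We take $E=e$ unless another value is given.

\begin{lemma}[{\cite[Theorem 2]{bu}}]\label{madic}
Let $M>1$ be an integer that is odd or divisible by $4$. Let $\gamma_1,\gamma_2$ be multiplicatively independent rational numbers congruent to $1$ modulo $M$, and let $A_i\ge\max\{h(\gamma_i),\log M\}$. If $k_1,k_2\le M$ are coprime positive integers and $\gamma_1^{k_1}\equiv\gamma_2^{k_2}\pmod{M^n}$, then $n\le858A_1A_2/(\log M)^2$.
\end{lemma}

\begin{lemma}[{\cite[Th\'eor\`eme 2.1]{ph}}]\label{zero}
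Let $\Sigma$ be a finite set of points $(u,v,\theta)$ of the group $\mathbb C^2\times\mathbb C^*$ that contains the identity and on which $\theta$ is injective. Suppose that a nonzero polynomial of degrees at most $T_1,T_2,L\in\mathbb N$ in $u,v,\theta$ vanishes on $\Sigma+\Sigma+\Sigma$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $|\Sigma|\le48T_1T_2L$.
\item[\rm(ii)] $(u,v)$ takes at most $48T_1T_2$ values on $\Sigma$.
\item[\rm(iii)] $u$ takes at most $48T_1$ values on $\Sigma$.
\item[\rm(iv)] For some $\mu\in\mathbb C$, $v-\mu u$ takes at most $48T_2$ values on $\Sigma$.
\end{enumerate}
\end{lemma}

The proof of the next lemma uses Laurent's interpolation determinants \cite{la}, with different weights on the two variables.

\begin{lemma}\label{three}
Let $Q$ be a sufficiently large integer, let $a,g>1$ be coprime integers, and let $n,x,z,r\in\mathbb N$. Suppose that $\max\{n,\log g\}\le Q$ and $\max\{x,z,r,\log a\}\le e^Q$. Put $\beta=g^{1/n}$ and
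$$\Lambda=x\log a-z\log\beta-\log(1-\beta^{-r}).$$
If $\Lambda\ne0$, then $\log|\Lambda|\ge-Q^C\log a$.
\end{lemma}

\pf Write $f\prec f'$ for $f\le Q^Cf'$. Put $w=r\log\beta$, $\gamma=1-e^{-w}$ and $V=-\log|\Lambda|$. We must show that $V\prec\log a$. The field $\mathbb Q(\beta)$ has degree at most $Q$, and $h(\gamma)\le w+1$.

If $w>1$, then $|\log\gamma|\le2e^{-w}$, so $|x\log a-z\log\beta|\le3e^{-\min\{w,V\}}$. Thus $\min\{w,V\}\prec\log a$ by Lemma \ref{baker}, and this is trivial if $w\le1$. After replacing $Q$ by a fixed power of itself, we may therefore assume that
$$w\le V,\qquad w\le Q\log a.$$

Suppose that $a,\beta,\gamma$ are multiplicatively dependent. Then some positive power of $\gamma$ is rational, so all its conjugates $1-\zeta e^{-w}$ (with $\zeta$ a root of unity) have the same modulus. Only $\zeta=1$ is possible. Hence $e^w$ is an integer with the same prime factors as $g$. Since $e^w-1$ is prime to $g$, the dependence gives $e^w-1=a^{j/i}$, where $j/i\ge0$ is in lowest terms and $i\le2\log a$. Then $i\Lambda=(ix-j)\log a-i(z-r)\log\beta$, and Lemma \ref{baker} gives the result.

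From now on $a,\beta,\gamma$ are independent. If $w<Q^{10}$, then $h(\gamma)$ and $|\log\gamma|$ are $\prec1$, and Lemma \ref{baker} with three logarithms suffices. So let $w\ge Q^{10}$, and put
$$I=Q^{20},\qquad D=I\log a,\qquad d=\gcd(x,z).$$
If $x/d<I$, put $\alpha=a^{x/d}\beta^{-z/d}$. Then $\Lambda=d\log\alpha-\log\gamma$, $h(\alpha)\le3D$ and $|\log\alpha|\le3e^{-w}$. Lemma \ref{baker} with $E=e^{w/2}$, $A_1=3D$, $A_2=2w$ and $B=e^{2Q}$ gives $V\prec D\prec\log a$.

Finally let $x/d\ge I$. Put $U=Q^8D$. We assume $V\ge U$ and derive a contradiction. Let
$$J=\Big\lceil\frac DQ\Big\rceil,\quad K=\Big\lceil\frac Dw\Big\rceil,\quad T_1=\Big\lceil\frac U{Q^3}\Big\rceil,\quad T_2=\Big\lceil\frac U{Qw}\Big\rceil,\quad L=Q^5,$$
and $N=T_1T_2L$, so that $QU^2/w\le N\le4QU^2/w$. To $(i,j,k)\in\mathbb Z^3$ attach the point
$$(u,v,\theta)=(jx+iz,\ kx+i,\ a^i\beta^j\gamma^k).$$
Let $\Sigma$ be the set of these points with $0\le i<I$, $0\le j<J$, $0\le k<K$. Since $I\le x/d$, on $\Sigma$ the pair $(u,v)$ takes $IJK\ge Q^3U^2/w$ values, $u$ takes $IJ$ values, and $v$ takes $IK$ values. For $\mu\ne0$, $v-\mu u$ takes at least $J$ values, while $T_2\le2D/Q^3$. So all four alternatives of Lemma \ref{zero} fail.

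It follows that the matrix $(u^{t_1}v^{t_2}\theta^l)$ has rank $N$. Here the rows are indexed by $0\le i<3I$, $0\le j<3J$, $0\le k<3K$, and the columns by $0\le t_1<T_1$, $0\le t_2<T_2$, $0\le l<L$. Let $\mathcal D$ be a nonzero minor of order $N$. In every row $0\le u,v\le e^{4Q}$. Hence
$$h(\mathcal D)\ll N(QT_1+QT_2+LD)\ll NU/Q^2,$$
and Liouville's inequality gives
\begin{equation}\label{2.1}
\log|\mathcal D|\ge-O(NU/Q).
\end{equation}

For an upper bound, write $\log\theta=s+t+i\Lambda/x$, where $s=(u/x)\log\beta$ and $t=(v/x)\log\gamma$. Then $|t|\le6(K+1)e^{-w}\le e^{-w/2}$ and $|s|\ll D$. With $\omega=\lfloor w/2\rfloor$, put
$$\phi(\zeta)=(\zeta u)^{t_1}(\zeta^\omega v)^{t_2}\exp\big(l(\zeta s+\zeta^\omega t)\big).$$
For $|\zeta|\le e$ we have $|\phi(\zeta)|\le e^{O(U/Q)}$. Each entry of $\mathcal D$ equals $\phi(1)$ plus an error of modulus at most $e^{-U+O(U/Q)}$. By multilinearity, $\mathcal D$ is a sum of $2^N$ determinants, each row of which consists either of values $\phi(1)$ or of errors. Those with more than $N/2$ error rows have modulus at most $e^{-NU/2+O(NU/Q)}$.

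In any other determinant, replace $\phi(1)$ by $\phi(\zeta)$. Each row so changed has an expansion $\sum_{p,q\ge0}u^pv^q\zeta^{p+\omega q}\,\mathbf c_{pq}$, with vectors $\mathbf c_{pq}$ that do not depend on the row. In a nonzero term of the expanded determinant, these rows must use distinct pairs $(p,q)$. At most $10U^2/w\le N/4$ pairs have $p+\omega q<U$. So the determinant vanishes at $\zeta=0$ to order at least $NU/4$. Schwarz's lemma on $|\zeta|\le e$ now yields
$$\log|\mathcal D|\le-NU/4+O(NU/Q),$$
contrary to \eqref{2.1}. $\Box$

\section{Lemmas on two solutions of (\ref{1.1})}

Let $(x,y,z)$ and $(X,Y,Z)$ be distinct solutions of \eqref{1.1}. Put
$$\cL=\log\max\{a,b,c\},\qquad\Delta=xY-Xy.$$

\begin{lemma}[{\cite[Theorem 2.1]{hl2}, \cite[Lemma 3.3]{hl1}}]\label{hule}
All six exponents are less than $6500\cL^3$. Moreover, $\Delta\ne0$ and $a^{|\Delta|}\equiv\pm1\pmod c$.
\end{lemma}

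We order the solutions so that $\Delta>0$, and put
\begin{gather*}
H_1=z\log c,\qquad\lambda_1=x\log a-y\log b,\qquad R_1=\frac{x\log a}{y\log b},\\
H_2=Z\log c,\qquad\lambda_2=Y\log b-X\log a,\qquad R_2=\frac{Y\log b}{X\log a}.
\end{gather*}
Then $H_1,H_2\ge\cL$, and $R=R_1R_2=xY/(Xy)$ is greater than $1$. Also
\begin{equation}\label{3.1}
H_1-x\log a=\log(1+e^{-\lambda_1}),\qquad H_2-Y\log b=\log(1+e^{-\lambda_2}).
\end{equation}
Exchanging $a$ with $b$, and at the same time the two solutions, preserves $\Delta$ and exchanges the indices $1$ and $2$. This is what ``by symmetry'' means below.

In this section and in Sections 5 and 6 we assume that
\begin{equation}\label{3.2}
\cL\ge\cL_0,\qquad\log m\le Q,\qquad\text{where }Q=\lfloor\cL^\delta\rfloor.
\end{equation}
Again $f\prec f'$ means $f\le Q^Cf'$. Only finitely many exponents $C$ occur, and they do not depend on $\delta$ or $\cL_0$. We fix the absolute constant $\delta>0$ so small that all the powers $Q^C$ that occur are less than $\cL^{1/10}$. Then we fix $\cL_0$ sufficiently large. In particular, $Q$ is large, and by Lemma \ref{hule} a product of two of the six exponents is less than $e^Q$. Our aim is the contradiction $\cL\prec1$.

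\begin{lemma}\label{minor}
We have $zY\ne Zy$ and $zX\ne Zx$.
\end{lemma}

\pf By symmetry it is enough to exclude $y/Y=z/Z$. Write this ratio as $p/q$ in lowest terms. Then $p\ne q$, and as the sign of $\Delta$ plays no role here, we may take $p<q$. With $b_0=b^{y/p}$ and $c_0=c^{z/p}$ we have $c_0^p-b_0^p=a^x$ and $c_0^q-b_0^q=a^X$. So the second number has no primitive prime divisor. By Zsigmondy's theorem \cite{zs}, $q=2$ and $c_0+b_0$ is a power of $2$. Then $a$ and $c_0-b_0$ are powers of $2$ as well, and $c_0-b_0=2$ because $b_0$ is odd. Thus $a=2$, $b^y=2^k-1$ and $c^z=2^k+1$ for some $k$. It follows that $(a,b,c)$ is $(2,b,b+2)$ or $(2,7,3)$. Both contradict \eqref{3.2}. $\Box$

\begin{lemma}\label{dom}
We have $H_1-x\log a<2H_1/\sqrt\cL$ and $H_2-Y\log b<2H_2/\sqrt\cL$.
\end{lemma}

\pf By \eqref{3.1} and symmetry, it suffices to exclude $\lambda_1\le-H_1/\sqrt\cL$. In that case $1/R_2<R_1<1-1/\sqrt\cL$, so $b^Y>c^Z/2$ and
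$$\lambda_2=(1-1/R_2)Y\log b>\sqrt\cL-1.$$
Hence both $H_1-y\log b=\log(1+e^{\lambda_1})$ and $H_2-Y\log b$ lie between $0$ and $e^{1-\sqrt\cL}$. By Lemma \ref{hule},
$$|zY-Zy|\log c=|Y(H_1-y\log b)-y(H_2-Y\log b)|<\log2.$$
This contradicts Lemma \ref{minor}. $\Box$

\begin{lemma}\label{ratio}
We have $R_1\prec1$ and $R_2\prec1$, and hence $R\prec1$.
\end{lemma}

\pf By symmetry we need only treat $R_2$, and we may assume $R_2\ge2$. Then $\lambda_2\ge\frac12Y\log b>0.45H_2$ by Lemma \ref{dom}. So $\nu=Z\log c-Y\log b$ satisfies $0<\nu<e^{-0.45H_2}$, and Lemma \ref{baker} gives $H_2\prec\log b\log c$.

Put $(g,n)=(c,Y)$ if $m=c$, and $(g,n)=(b,Z)$ otherwise. In either case $\log g\le Q$, and the last bound shows that $n\prec1$. Let $\beta=g^{1/n}$ and $r=zY-Zy$. A direct calculation gives
$$H_1-y\log b=r\log\beta+\nu_1,\qquad H_1=zY\log\beta+\nu_2,$$
where $(\nu_1,\nu_2)=(y\nu/Y,0)$ in the first case and $\nu_1=\nu_2=z\nu/Z$ in the second. Thus $\nu_1,\nu_2<e^{-0.4H_2}$. Since $H_1>y\log b$ and $r\ne0$, we get $r>0$. From $a^x/c^z=1-\beta^{-r}e^{-\nu_1}$ we obtain
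$$x\log a-zY\log\beta-\log(1-\beta^{-r})=\nu_2+\log\frac{1-\beta^{-r}e^{-\nu_1}}{1-\beta^{-r}}.$$
The right side is positive and at most $\nu_2+\nu_1/(r\log\beta)<e^{-H_2/3}$. Lemma \ref{three}, with a fixed power of $Q$ in place of $Q$, gives $H_2\prec\log a$. Therefore $R_2<H_2/\log a\prec1$. $\Box$

\medskip
The next two statements are symmetric, so in their proofs we assume $\rho=H_2/H_1\ge1$. Put
$$\xi=-\frac{a^x}{b^y},\qquad\eta=-\frac{b^Y}{a^X},\qquad\Omega=\Delta\log a\log b.$$
Then
\begin{equation}\label{3.3}
\xi-1=-\frac{c^z}{b^y},\qquad\eta-1=-\frac{c^Z}{a^X},\qquad\xi^i\eta^j=\pm a^{xi-Xj}b^{Yj-yi}.
\end{equation}
The idea of taking the modulus in Lemma \ref{madic} from the smaller solution is due to Miyazaki and Pink \cite{mp2}.

\begin{lemma}\label{covol}
We have $H_1H_2\ll\Omega<(1-1/R)H_1H_2$.
\end{lemma}

\pf The upper bound holds because $\Delta=(1-1/R)xY$. For the lower bound, let $\Gamma$ be the group generated by $\xi$ and $\eta$. The map $\pm a^ub^v\mapsto(u\log a,v\log b)$ identifies $\Gamma$ with a plane lattice of covolume $\Omega$. So $\Gamma$ has a basis $\gamma_1,\gamma_2$ whose Euclidean lengths satisfy $\|\gamma_1\|\,\|\gamma_2\|\le2\Omega$.

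If $1\ne\gamma\in\Gamma$ and $\gamma\equiv1\pmod{c^k}$, then $k\log c\le h(\gamma)+\log2\le3\|\gamma\|$. Hence $H_1\le3\|\gamma_i\|$ and $H_2\le3\|\eta\|$. If $\eta$ is one of the $\gamma_i^{\pm1}$, we are done. Otherwise, after inverting the $\gamma_i$ if necessary, $\eta=\gamma_1^{k_1}\gamma_2^{-k_2}$ with coprime $k_1,k_2\in\mathbb N$, and $k_i\le2\|\eta\|/\|\gamma_i\|\le12\rho$.

Take $M=c^z/2$ if $c^z\equiv2\pmod4$, and $M=c^z$ otherwise. Then $k_i\le M$ by Lemma \ref{hule}. Lemma \ref{madic} with $A_i=3\|\gamma_i\|$ gives $\lfloor\rho\rfloor\ll\Omega/H_1^2$, as required. $\Box$

\begin{lemma}\label{gap}
There are $p,q\in\mathbb N$ such that $p,q\prec1$ and $|pH_1-qH_2|\prec1$. Moreover, $H_1\prec H_2$ and $H_2\prec H_1$.
\end{lemma}

\pf Put $\varepsilon=1/R$, $D=100RH_2$ and $T=(1+\varepsilon/8)D$. Consider the triangle of real points $(i,j)$ for which
$$u=xi-Xj\ge0,\qquad v=Yj-yi\ge0,\qquad u\log a+v\log b\le D.$$
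By Lemma \ref{covol}, its area $D^2/(2\Omega)$ exceeds $(1+\varepsilon)D^2/(2H_1H_2)$. Since $\Delta i=Yu+Xv$ and $\Delta j=yu+xv$, its points satisfy $0\le i\le DH_2/\Omega$ and $0\le j\le DH_1/\Omega$.

By averaging, some translate of the triangle by a vector in $[0,1)^2$ contains at least $D^2/(2\Omega)$ integer points. Let $S$ be the set of these points. By Lemma \ref{covol} again, $S\subset[0,d_1]\times[0,d_2]$, with positive integers
$$d_1\ll R\rho,\qquad d_2\ll R.$$
By \eqref{3.3} there are integers $u_0,v_0$ such that, for every $(i,j)\in S$, the number $a^{-u_0}b^{-v_0}\xi^i\eta^j$ is an integer of absolute value at most $e^D$.

We construct a nonzero polynomial with integer coefficients,
$$F(U,V)=\sum_{(i,j)\in S}e_{ij}U^iV^j=\sum_{k,l}f_{kl}(U-1)^k(V-1)^l,$$
such that $f_{kl}=0$ whenever the \emph{weight} $kH_1+lH_2$ is less than $T$. The number of conditions is at most
$$\frac{(T+H_1+H_2)^2}{2H_1H_2}\le\Big(1+\frac\varepsilon3\Big)\frac{D^2}{2H_1H_2}.$$
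So it is at most $2R$ times the excess of $|S|$ over it. The coefficients $\binom ik\binom jl$ of the conditions are at most $2^{d_1+d_2}$. Siegel's lemma therefore provides $F$ with
\begin{equation}\label{3.4}
|e_{ij}|,\ |f_{kl}|\le\exp\big(O(R^2\rho)\big).
\end{equation}

Let $0\le r\le6\rho$ be an integer, and let $F_r=(1/r!)\,\partial^rF/\partial U^r$. Then $a^{-u_0}b^{-v_0}\xi^rF_r(\xi,\eta)$ is an integer of absolute value at most $\exp(D+O(R^2\rho))$, which is less than $\exp(D+H_2)$. By \eqref{3.3} it is divisible by a power of $c$ that is at least $\exp(T-rH_1)>\exp(D+6H_2)$. So it is zero. The polynomials $\binom kr$ with $r\le6\rho$ span the polynomials in $k$ of degree at most $6\rho$. Hence
\begin{equation}\label{3.5}
\sum_{k,l}f_{kl}\,\Pi(k)(\xi-1)^k(\eta-1)^l=0\qquad\text{whenever }\deg\Pi\le6\rho.
\end{equation}

Among the pairs with $f_{kl}\ne0$, choose $(k_0,l_0)$ of least weight $w_0$. By \eqref{3.4} and Lemma \ref{ratio}, we can choose $W=Q^C\rho$ with
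$$W>\log|f_{k_0l_0}|+6\rho\log d_1.$$
Let $\mathcal K$ be the set of pairs $(k,l)\ne(k_0,l_0)$ with $f_{kl}\ne0$ and weight less than $w_0+W$. As $W<H_2$, every such pair has $k\ne k_0$.

Suppose that $|\mathcal K|\le6\rho$, and take $\Pi(t)=\prod_{(k,l)\in\mathcal K}(t-k)$ in \eqref{3.5}. Apart from $(k_0,l_0)$, only pairs of weight at least $w_0+W$ contribute. By \eqref{3.3}, the nonzero integer $f_{k_0l_0}\Pi(k_0)$ is then divisible by a power of $c$ that is at least $e^W$. This contradicts the choice of $W$. Therefore
$$6\rho<|\mathcal K|\le(d_2+1)(W/H_1+1)\le\rho+d_2+1.$$
It follows that $\rho\prec1$, and so $d_1\prec1$ and $W\prec1$.

Now take any $(k,l)\in\mathcal K$. Since
$$0\le(k-k_0)H_1+(l-l_0)H_2<W<H_1,$$
the integers $k-k_0$ and $l-l_0$ are nonzero and of opposite signs. The lemma holds with $p=|k-k_0|$ and $q=|l-l_0|$. $\Box$

\medskip
From now on $p$ and $q$ are as in Lemma \ref{gap}, and $\kappa=c^{pz-qZ}$. Thus $h(\kappa)=|\log\kappa|\prec1$.

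\begin{lemma}\label{skew}
We have $px>qX$, $qY>py$, $H_1\prec\lambda_1$ and $H_2\prec\lambda_2$.
\end{lemma}

\pf The number
$$(b^y/c^z)^p\,(b^Y/c^Z)^{-q}=b^{py-qY}/\kappa$$
is congruent to $1$ modulo $a^{\min\{x,X\}}$. (A congruence of this kind is used in \cite[Lemma 3.1]{lm}.) By Lemma \ref{minor} it is not equal to $1$. Hence
$$\min\{x,X\}\log a\le|qY-py|\log b+h(\kappa)+\log2.$$
Since $X\log a=(Y\log b)/R_2$, Lemmas \ref{dom}, \ref{ratio} and \ref{gap} show that $H_1\prec\min\{x,X\}\log a$. Therefore $H_1\prec|qY-py|\log b$. On the other hand,
$$(qY-py)\log b=p\log(1+e^{\lambda_1})-q(H_2-Y\log b)-\log\kappa.$$
By Lemmas \ref{dom} and \ref{gap}, the last two terms are $\prec H_1/\sqrt\cL$ in absolute value. So together they are less than half of $|qY-py|\log b$. The first term on the right is positive. Consequently $qY>py$ and $H_1\prec\log(1+e^{\lambda_1})$, whence $H_1\prec\lambda_1$. The other two assertions follow by symmetry, which exchanges $p$ and $q$. $\Box$

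\section{The equation $(U^x+V^y)^p=\kappa(U^X+V^Y)^q$}

The two lemmas of this section do not use \eqref{3.2}.

\begin{lemma}\label{origin}
Let $x,y,X,Y,p,q\in\mathbb N$ and $\kappa>0$. Suppose that $n_1=qY-py$ and $n_2=px-qX$ are positive. Let $(a,b)$ be a point with positive coordinates on the curve
\begin{equation}\label{4.1}
(U^x+V^y)^p=\kappa(U^X+V^Y)^q,
\end{equation}
such that
\begin{equation}\label{4.2}
\frac{a^x}{b^y}>\frac{Xn_1}{Yn_2},\qquad\frac{b^Y}{a^X}>\frac{yn_2}{xn_1}.
\end{equation}
Then some irreducible component of \eqref{4.1} over $\mathbb C$ contains both $(a,b)$ and $(0,0)$.
\end{lemma}

\pf The hypotheses imply $\Delta=xY-Xy>0$. Put $s=U^x/(U^x+V^y)$ and $t=U^X/(U^X+V^Y)$. Then
\begin{equation}\label{4.3}
U^\Delta=\Big(\frac s{1-s}\Big)^Y\Big(\frac{1-t}t\Big)^y,\qquad V^\Delta=\Big(\frac s{1-s}\Big)^X\Big(\frac{1-t}t\Big)^x.
\end{equation}
So $(U,V)\to(0,0)$ when $(s,t)\to(0,1)$.

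Let $\Psi(s)$ and $\Phi(t)$ be the positive multiples of $s^{Xn_1}(1-s)^{Yn_2}$ and $t^{xn_1}(1-t)^{yn_2}$ whose maximum on $[0,1]$ is $1$. Let the maxima be attained at $s_0$ and $t_0$. Since $Xn_1+Yn_2=p\Delta$ and $xn_1+yn_2=q\Delta$, the $\Delta$-th power of \eqref{4.1} reads
$$\Phi(t)=K\Psi(s)$$
with a constant $K>0$.

By the minimum modulus principle, every connected component of $\{s\in\mathbb C:|\Psi(s)|<r\}$ contains $0$ or $1$. For $r>1$ this set contains $[0,1]$, so it is connected. For $r=1$ it misses the line $\operatorname{Re}s=s_0$, so $0$ and $1$ lie in different components. The same holds for $\Phi$.

Let $\mathcal C$ be the compact Riemann surface of any irreducible component of \eqref{4.1} through $(a,b)$. If one of $s,t$ were constant on $\mathcal C$, then so would be the other, and so would be $U$ and $V$ by \eqref{4.3}. Hence both are nonconstant.

\emph{Case I: $K<1$.} Take a point of $\mathcal C$ with $t=1$. Let $\mathcal O$ be the connected component containing it of the open set
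$$\{|\Phi(t)|<1\}=\{|\Psi(s)|<1/K\}\subset\mathcal C.$$
The map $s$ is open and proper, so it sends $\mathcal O$ onto the connected set $\{|\Psi|<1/K\}$. Hence $\mathcal O$ contains a point with $s=0$. At that point $\Phi(t)=0$, and $t$ lies in the component of $\{|\Phi|<1\}$ containing $1$. So $t=1$ there, and $U=V=0$.

\emph{Case II: $K>1$.} Start from a point with $s=0$, and argue as in Case I with the roles of $s$ and $t$ exchanged.

\emph{Case III: $K=1$.} By \eqref{4.3}, $(s,t)$ are real analytic coordinates on the quadrant $U,V>0$, with range $(0,1)^2$. There, \eqref{4.1} is equivalent to $\Phi(t)=\Psi(s)$. The functions
$$\psi(s)=\operatorname{sgn}(s-s_0)\sqrt{1-\Psi(s)},\qquad\varphi(t)=\operatorname{sgn}(t-t_0)\sqrt{1-\Phi(t)}$$
are increasing analytic diffeomorphisms from $(0,1)$ to $(-1,1)$, because the two maxima are nondegenerate. Condition \eqref{4.2} says that $s>s_0$ and $t<t_0$ at $(a,b)$. So $(a,b)$ lies on the connected analytic arc $\psi(s)+\varphi(t)=0$. This arc is contained in a single irreducible component of \eqref{4.1}, and $(s,t)\to(0,1)$ at one of its ends. $\Box$

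\medskip
The next lemma is Skolem's theorem in a quantitative form due to Walsh \cite{wal}. We include a short proof of the version needed here.

\begin{lemma}\label{skolem}
Let $G\in\mathbb Z[U,V]$ be irreducible over $\mathbb Q$, of degree $d$, with coefficients at most $H$ in absolute value. Suppose that $G(0,0)=G(a,b)=0$, where $a,b>1$ are coprime integers. Then $\log\max\{a,b\}\le(2d)^C\log2H$.
\end{lemma}

\pf We may assume $a<b$. Let $n=\deg_UG$ and $N=n^2+1$. Since $V\nmid G$, we can write $G(U,0)=U^kG_0(U)$ with $k\ge1$ and $G_0(0)\ne0$. Then $\deg G_0\le n-1$, and $b\mid G_0(a)$ because $\gcd(a,b)=1$. Let $\mathfrak J$ be the ideal $(G,V^N,G_0^N)$ of $\mathbb Q[U,V]$. As $\mathfrak J+(V)=(V,G_0)$, the codimension of $\mathfrak J$ is at most $N(n-1)$.

Order the monomials $U^iV^j$ by their values $a^ib^j$. Call a monomial reduced if it is not divisible by the leading monomial of $G$. That monomial has value at least $a^n$. So, among the monomials of value at most $b^{N-1}$, the reduced ones are at least as numerous as those with $i<n$. The latter number at least $n(N-n)>N(n-1)$.

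Take the $N(n-1)+1$ smallest reduced monomials. They have value at most $b^{N-1}$. They have degree at most $Nn$, since they include all their own divisors. Some nonzero linear combination $S$ of them lies in $\mathfrak J$, say
\begin{equation}\label{4.4}
S=PG+P_1V^N+P_2G_0^N.
\end{equation}
Reducing $P$ modulo $V^N$ and $G_0^N$, we may assume that $P,P_1,P_2$ have degree at most $(2d)^C$. Regard \eqref{4.4} as a homogeneous linear system for the coefficients of $S,P,P_1,P_2$. By Cramer's rule it has an integer solution with $S\ne0$ and logarithmic height at most $(2d)^C\log2H$.

Now $b^N$ divides $S(a,b)$, while $|S(a,b)|$ is at most $b^{N-1}$ times the sum of the absolute values of the coefficients of $S$. So either $b$ satisfies the asserted bound or $S(a,b)=0$. In the second case, note that $G\nmid S$, since $S$ involves only reduced monomials. Hence $b$ is a root of the nonzero polynomial $\operatorname{Res}_U(G,S)\in\mathbb Z[V]$, whose logarithmic height is at most $(2d)^C\log2H$. The bound follows again. $\Box$

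\section{Proof of Theorem \ref{main} for $c=\max\{a,b,c\}$}

It suffices to show that \eqref{3.2} is impossible when \eqref{1.1} has two solutions. Indeed, $N(a,b,c)\ge2$ then implies
$$\cL<\max\{\cL_0,(1+\log m)^{1/\delta}\}\le(\log3m)^A$$
for a suitable absolute constant $A$. We keep the notation of Section 3.

Suppose that $c=\max\{a,b,c\}$. Then $\log a,\log b\le Q$. By \eqref{3.1},
\begin{align*}
|xZ\log a-zY\log b|&=|Z(H_1-x\log a)-z(H_2-Y\log b)|\\
&\le\max\{z,Z\}\,e^{-\min\{\lambda_1,\lambda_2\}}.
\end{align*}
Lemma \ref{baker} gives $\min\{\lambda_1,\lambda_2\}\prec1$. By Lemma \ref{skew} we get $\cL\le\min\{H_1,H_2\}\prec1$, a contradiction.

\section{Proof of Theorem \ref{main} for $c\ne\max\{a,b,c\}$}

Now $\log c\le Q$. By \eqref{3.1} we have $0<z\log c-x\log a<e^{-\lambda_1}$, so $\lambda_1\prec\log a$ by Lemma \ref{baker}. Lemma \ref{skew} then gives $x\log a<H_1\prec\log a$, that is, $x\prec1$. By symmetry $Y\prec1$. Since $X<px/q$ and $y<qY/p$, we conclude that
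\begin{equation}\label{6.1}
x,\ y,\ X,\ Y,\ p,\ q,\ h(\kappa)\prec1.
\end{equation}

By the definition of $\kappa$, the point $(a,b)$ lies on the curve \eqref{4.1}. The integers $n_1$ and $n_2$ are positive by Lemma \ref{skew}. The same lemma gives $\lambda_1,\lambda_2>\sqrt\cL$, so \eqref{4.2} follows from \eqref{6.1}.

Clear the denominator of $\kappa$ in $(U^x+V^y)^p-\kappa(U^X+V^Y)^q$. The resulting polynomial is nonzero, since $px>qX$. By Lemma \ref{origin}, it has a factor $G$ in $\mathbb Z[U,V]$, irreducible over $\mathbb Q$, with $G(a,b)=G(0,0)=0$. By \eqref{6.1} and Gel'fond's inequality for factors of polynomials, the degree and the logarithmic height of $G$ are $\prec1$. Lemma \ref{skolem} now gives $\cL=\log\max\{a,b\}\prec1$, a contradiction. This completes the proof of Theorem \ref{main}. $\Box$

\section{Proofs of the corollaries}

If $N(a,b,c)\ge2$, then by Theorem \ref{main} and Lemma \ref{hule} every solution of \eqref{1.1} satisfies
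\begin{equation}\label{7.1}
\max\{x,y,z\}<6500(\log3m)^{3A}.
\end{equation}

\noindent{\it Proof of Corollary \ref{alg}.} Let $c$ be given. Since $m\le c$, \eqref{7.1} leaves polynomially many pairs of distinct triples $(x,y,z)$, $(X,Y,Z)$. For each pair, $U^x+V^y-c^z$ and $U^X+V^Y-c^Z$ are irreducible and not proportional. Their resultants with respect to $U$ and to $V$ are therefore nonzero, and they have degree and bit size polynomial in $\log c$. Their integer roots can be found in polynomial time \cite{lll}, and they include all possible values of $b$ and $a$. It remains to test each candidate.

If instead $a$ and $b$ are given, we use $m\le\max\{a,b\}$ in \eqref{7.1}. Each triple $(x,y,z)$ determines at most one $c$, and we list the values of $c$ that occur more than once. $\Box$

\medskip
\noindent{\it Proof of Corollary \ref{prime}.} Suppose that $N(a,b,c)\ge2$. By Lemma \ref{hule}, the order of $a$ modulo $c$ divides $2\Delta$. By \eqref{7.1} it is less than $(\log3c)^B$ for a suitable $B$.

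By a sieve result of Heath-Brown \cite[Lemma 1]{hb}, there are infinitely many primes $c$ such that every prime factor of $(c-1)/2$ exceeds $c^{1/5}$. If such a prime is large and $N(a,b,c)\ge2$, then the order of $a$ is at most $2$, so $a\equiv\pm1\pmod c$. But Miyazaki and Pink \cite[Corollary 1]{mp2} proved that $N(a,b,c)\le1$ when $a\equiv\pm1\pmod c$ and $c>3$. $\Box$

\end{document}
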